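\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{Densest packings of space by unequal and nearly circular cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bezdek and Kuperberg proved that congruent infinite circular cylinders fill at most $\pi/\sqrt{12}$ of space. We show that this sharp bound persists for cylinders of different radii, provided the ratio of any two radii is at least $0.7429\ldots$, which is the range of the planar theorem of Blind and B\"or\"oczky. We also show that Fejes T\'oth's hexagon bound holds for cylinders over arbitrary convex bases close to a circle. Consequently, over every centrally symmetric convex disc in a Hausdorff neighbourhood of the circle, the infinite cylinder has the same packing density as its base. This answers a question of Bezdek and Kuperberg for an open set of symmetric bases. No assumption is made on the directions of the cylinders, and the results hold in every dimension $d\geq 3$.
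\end{abstract}
\tableofcontents

\section{Introduction}
We study packings of $\R^d$, $d\geq 3$, by infinite cylinders
\begin{equation}\label{eqn: cylinder}
C=K+L .
\end{equation}
Here the \emph{direction} $L$ is a linear subspace of dimension $d-2$, and the \emph{base} $K$ is a convex disc (a compact convex set with interior points) in the plane $L^\perp$. A family $\C$ of cylinders is a packing if their interiors are pairwise disjoint, and its upper density is
\begin{equation}\label{eqn: density}
\overline\delta(\C)=\limsup_{R\to\infty}\frac{|B_R\cap\bigcup_{C\in\C}C|}{|B_R|},
\end{equation}
where $B_R$ is the ball of radius $R$ about the origin. Every planar packing gives a packing by parallel cylinders with the same density. The problem is to decide whether one can do better by using several directions.

For congruent circular cylinders in $\R^3$ one cannot: A.~Bezdek and W.~Kuperberg \cite{BK90} proved that $\overline\delta\leq\pi/\sqrt{12}$, and Kusner \cite{Kusner} extended this to all $d$. The bound is not a formal consequence of the planar one, since there are packings of positive density in which no two cylinders are parallel \cite{KK,IL}, and even such packings of upper density $\pi/\sqrt{12}$ \cite{Eliyahu}. In their survey \cite{BK13}, Bezdek and Kuperberg ask which convex cylinders pack space with the same density as their bases pack the plane. For infinite cylinders, their theorem settles the bases lying between a circle and a circumscribed regular hexagon. We know of no earlier answer for an open set of symmetric bases, and of no sharp bound for incongruent circular cylinders.

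Much more is known in the plane. Put $t_k=k\tan(\pi/k)$, so that $t_6=\sqrt{12}$, and
\begin{equation}\label{eqn: q0}
q_0=\sqrt{\frac{t_6-t_7}{t_5-t_6}}=0.74299\ldots .
\end{equation}
Blind \cite{Blind} and, independently, B\"or\"oczky showed that discs with radii in $[q_0,1]$ have packing density at most $\pi/\sqrt{12}$. L.~Fejes T\'oth \cite{FT} showed that a centrally symmetric convex disc $K$ has packing density $|K|/h(K)$, where $h(K)$ is the least area of a convex polygon with at most six sides containing $K$.

Neither result transfers to cylinders by the known arguments. An oblique plane cuts the cylinders in sets of arbitrarily different areas. The proof in \cite{BK90} avoids this by bounding each normal slice of each Dirichlet cell separately. But the planar theorem for unequal discs is not of this local kind: a unit disc can touch seven discs of radius $0.76$, and its power cell then has area less than $\sqrt{12}$.

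Our approach uses the infinite length of the cylinders. Two non-parallel cylinders of a packing are separated by a hyperplane parallel to both. These hyperplanes divide the cylinders of each direction into clusters, and the convex hulls of the clusters form a packing by prisms. A prism holding at least two cylinders has enough volume for them, by a planar argument. A cylinder that is alone in its cluster needs extra volume. We find it by averaging along the cylinder: anything that passes close to it must also cut through a larger coaxial surface, and there is only so much room on that surface.

\paragraph{Main results.}
\begin{itemize}
\item Theorem \ref{thm: transfer} reduces density bounds for cylinders in arbitrary directions to an inequality for convex hulls of finite planar packings.
\item Theorem \ref{thm: unequal} shows that circular cylinders with radii in $[q_0,1]$ have upper density at most $\pi/\sqrt{12}$. The constant is sharp.
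\item Theorem \ref{thm: hexagon} gives the bound $\sup_i|K_i|/h(K_i)$ for cylinders whose bases $K_i$, congruent or not, lie between concentric circles of radii $1$ and $1+\varepsilon$. Here $\varepsilon>0$ is an absolute constant.
\item Corollary \ref{cor: symmetric} determines the packing density of the cylinder over every centrally symmetric base of this kind.
\end{itemize}
We do not answer the question of Bezdek and Kuperberg for all bases, and we do not compute $\varepsilon$.

\paragraph{Organization of the paper.}
Section \ref{sect: clusters} introduces the clusters and proves the reduction to the plane. Section \ref{sect: families} establishes the planar inequalities and applies them, first to unequal radii and then to nearly circular bases. Two elementary estimates are checked in Appendix \ref{App}.

\section{Cylinder packings and their clusters}\label{sect: clusters}
We write $D$ for the closed unit disc and $U=[0,1)^d$. The symbol $|\cdot|$ denotes area, volume, or the total mass of a measure, according to context.

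\begin{definition}\label{def: family}
A \emph{weighted family} is a set $\K$ of convex discs in $\R^2$, compact in the Hausdorff metric and invariant under $O(2)$, together with continuous $O(2)$-invariant functions
\[
r:\K\to[0.65,1],\qquad a:\K\to(0,\infty),
\]
such that $r(K)D\subseteq K$. A \emph{$\K$-cylinder} is a set $c+\iota(K)+L$, where $K\in\K$ and $\iota:\R^2\to L^\perp$ is a linear isometry. The flat $c+L$ is its \emph{core}, and is regarded as part of the data. The set $c+\iota(r(K)D)+L$ is its \emph{inner cylinder}.
\end{definition}

For a packing $\{C_i\}$ by $\K$-cylinders we write $K_i$, $L_i$, $r_i$, $a_i$ for the corresponding data, and $\lambda_i$ for $(d-2)$-dimensional Lebesgue measure on the core of $C_i$.

\subsection{Stationary packings}
Averaging along a cylinder is not useful inside a fixed ball, since two cylinders making a tiny angle may stay close throughout it. We therefore pass first to a translation invariant limit.

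\begin{lemma}\label{lem: stationary}
For every packing $\C$ by $\K$-cylinders there is a random packing by $\K$-cylinders whose law is translation invariant and which covers, in expectation, a volume $\overline\delta(\C)$ of $U$.
\end{lemma}
\begin{proof}
The $\K$-cylinders form a locally compact space, in which those whose cores meet a given compact set form a compact subset. Regard a packing as a counting measure on this space. Each cylinder contains the ball of radius $0.65$ about each point of its core, so the number of cores meeting a bounded set is bounded uniformly over all packings. A vague limit of packings is a packing. Hence the packings form a compact metrizable space. Translations act continuously on it, and the volume covered in $U$ is a continuous function.

Take radii $R_k\to\infty$ realizing the upper limit in \eqref{eqn: density}, and let $x_k$ be uniform in $B_{R_k}$. Any subsequential weak limit of the laws of $\C-x_k$ has the required properties.
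\end{proof}

For a random measure $\mu$ on $\R^d$ with translation invariant law, let $\gamma(\mu)=\mathbb E\,\mu(U)$ be its intensity. A construction from the random packing is \emph{covariant} if it is measurable and commutes with translations. We use the following form of the mass transport principle (see, for instance, \cite{BLPS}).

\begin{lemma}\label{lem: transport}
Let $(\mu_i,\nu_i,M_i)$ be a covariant countable family, where $M_i$ is a linear subspace and $\mu_i,\nu_i$ are the products of Lebesgue measure on $M_i$ with finite measures $\mu_i',\nu_i'$ on $M_i^\perp$. If $|\mu_i'|\leq|\nu_i'|$ for all $i$, then $\gamma(\sum_i\mu_i)\leq\gamma(\sum_i\nu_i)$.
\end{lemma}
\begin{proof}
Discard the indices with $\nu'_i=0$. Push $|\nu_i'|^{-1}\mu_i'(dx)\,\nu_i'(dy)\,dz$, where $z\in M_i$, forward by $(x,y,z)\mapsto(x+z,y+z)$. The resulting measure on $\R^d\times\R^d$ has first marginal $\mu_i$ and second marginal at most $\nu_i$. The expectation $\Lambda$ of the sum of these measures is invariant under diagonal translations. Therefore
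\[
\Lambda(U\times\R^d)=\sum_{k\in\mathbb Z^d}\Lambda\big(U\times(U+k)\big)=\sum_{k\in\mathbb Z^d}\Lambda\big((U-k)\times U\big)=\Lambda(\R^d\times U).\qedhere
\]
\end{proof}

In particular, the expected volume covered in $U$ equals $\gamma(\sum_i|K_i|\lambda_i)$, which is finite.

It is convenient to thin the packing, so that the clusters defined below are finite. Fix $N>8$. For each of the countably many directions $L$ that occur, choose independently a uniformly rotated and translated square grid of mesh $N$ in $L^\perp$. Delete every cylinder of direction $L$ whose core is at distance less than $2$ from the grid lines. Each cylinder is deleted with conditional probability at most $8/N$. The joint law of the remaining packing and the grids is translation invariant. For the rest of this section we work with this thinned packing, and covariant constructions may use the grids.

\subsection{Skew pairs and clusters}
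Consider two cylinders of the packing with different directions $L\neq L'$; we call them \emph{skew}. Their cores are disjoint, so $L+L'\neq\R^d$. Thus $L+L'$ is a hyperplane, with a unit normal $n$, and $M=L\cap L'$ has dimension $d-3$ (compare \cite{Kusner}). In the three-dimensional space $M^\perp$ the two directions are lines, making an angle $\psi\in(0,\pi/2]$.

Put $y=x\cdot n$, and complete $y$ to orthonormal coordinates $(y,\xi)$ on $L^\perp$ and $(y,\xi')$ on $L'^\perp$. Then $(y,\xi,\xi')$ are linear coordinates on $M^\perp$, with volume element $dy\,d\xi\,d\xi'/\sin\psi$. Let $A\subset L^\perp$ and $A'\subset L'^\perp$ be convex discs whose chords at level $y$ have lengths $u(y)$ and $v(y)$. Then
\begin{equation}\label{eqn: overlap}
\big|(A+L)\cap(A'+L')\cap M^\perp\big|=\frac1{\sin\psi}\int u(y)v(y)\,dy .
\end{equation}
So the two cylinders $A+L$ and $A'+L'$ have disjoint interiors exactly when their ranges of $y$ do.

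Fix a direction $L$ that occurs in the packing, and view the inner cylinders of direction $L$ as discs in $L^\perp$. Every inner cylinder of another direction projects onto a strip in $L^\perp$ of width at least $1.3$. By \eqref{eqn: overlap}, each disc lies on one side of each strip.

\begin{definition}
Two cylinders of direction $L$ belong to the same \emph{cluster} if their discs lie in the same square of the grid and on the same side of every such strip. For a cluster $\alpha$, let $Q_\alpha$ be the convex hull of its discs and let $P_\alpha=Q_\alpha+L$ be its \emph{prism}. A cluster with only one member is \emph{single}.
\end{definition}

\begin{lemma}\label{lem: prisms}
The prisms have pairwise disjoint interiors. Distinct parallel prisms are at distance at least $1.3$.
\end{lemma}
\begin{proof}
Two parallel clusters are separated either by a strip of width at least $1.3$ or by a grid line. In the second case both hulls are at distance at least $1$ from that line.

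Now let $\alpha,\beta$ be skew clusters. All pairs $(i,j)\in\alpha\times\beta$ share the same coordinate $y$. Write $i<j$ if the $y$-range of the inner cylinder $i$ lies below that of $j$. Choosing the sign of $y$, we may assume $i_0<j_0$ for some pair. All of $\alpha$ lies on one side of the strip of $j_0$, so $i<j_0$ for every $i\in\alpha$. For each such $i$, all of $\beta$ lies on one side of the strip of $i$, so $i<j$ for every $j\in\beta$. A level set of $y$ therefore separates $P_\alpha$ from $P_\beta$.
\end{proof}

\begin{example}\label{ex: cubic}
In $\R^3$, take unit cylinders parallel to the first axis at $(x_2,x_3)\in4\mathbb Z\times(4\mathbb Z+2)$, together with their images under cyclic permutations of the coordinates. This is a packing in which every cluster is single. Each prism has cross-section of area $\pi<\sqrt{12}$. So the prisms alone cannot prove the bound $\pi/\sqrt{12}$, and we must use the space between them.
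\end{example}

\subsection{A sufficient condition for a density bound}
We now enlarge the single clusters. If $\alpha$ is single, with inner radius $r$, let $Z_\alpha$ be the circular cylinder with the same core and radius $r+0.1$. Otherwise let $Z_\alpha=P_\alpha$. The sets $Z_\alpha$ may overlap.

To control the overlaps, attach to each single cluster the coaxial cylindrical surface of radius $r+1$. Let $\tau_\alpha$ be the measure on this surface which is the product of the polar angle $d\theta$ and Lebesgue measure along the core. Since the prisms do not overlap,
\begin{equation}\label{eqn: room}
\sum_\beta\tau_\alpha|_{\inter P_\beta}\leq\tau_\alpha .
\end{equation}
Averaged along the core, \eqref{eqn: room} bounds a sum of ridge functions by one. Related inequalities appear in \cite{Falconer,BL}.

\begin{lemma}\label{lem: single}
Let $\alpha$ be single and let $\beta$ be a cluster skew to it. Put $\omega_\beta=\frac12$ if $\beta$ is single, and $\omega_\beta=1$ otherwise. Then, per unit volume of the intersection $M$ of their directions,
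\[
\omega_\beta\,|Z_\alpha\cap Z_\beta|\leq0.045\,\tau_\alpha(\inter P_\beta).
\]
\end{lemma}
\begin{proof}
Put the origin on the core of $\alpha$. By Lemma \ref{lem: prisms} we can choose the sign of $y$ so that $P_\beta\subset\{y\geq r\}$. Let $v(y)$ be the chord length of $Q_\beta$. When $(y,\xi)$ is fixed, $\xi'$ changes at rate $\sin\psi$ along the direction of $\alpha$ in $M^\perp$. Hence
\begin{equation}\label{eqn: test}
\tau_\alpha(\inter P_\beta)=\frac1{\sin\psi}\int_0^{2\pi}v\big((r+1)\cos\theta\big)\,d\theta .
\end{equation}
The factor $1/\sin\psi$ is common to \eqref{eqn: overlap} and \eqref{eqn: test}, and we drop it. We shall use that, in a disc of radius at most $1.1$, the chord at distance $z$ from a tangent line has length at most $2\sqrt{2.2z}$.

Suppose first that $\beta$ is not single. The hull $Q_\beta$ is a union of discs of radius $0.65$, whose centres lie at levels at least $r+0.65$. A point of $Q_\beta$ at level $y\leq r+0.1$ lies in one of these discs. By the symmetry of that disc, the point stays in $Q_\beta$ when its level is raised, with $\xi'$ fixed, to any value up to $r+1.2$. With $v_*=v(r+0.1)$, this gives $v\leq v_*$ below level $r+0.1$ and $v\geq v_*$ on $[r+0.1,r+1]$. The overlap is therefore at most
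\[
v_*\int_0^{0.1}2\sqrt{2.2z}\,dz\leq0.063\,v_* .
\]
The integral in \eqref{eqn: test} is at least
\[
2v_*\arccos\frac{r+0.1}{r+1}\geq2v_*\arccos0.55\geq1.97\,v_* ,
\]
and the claim follows.

Suppose next that $\beta$ is single, with radius $s\geq0.65$, and let its $y$-range begin at $r+\rho$, where $\rho\geq0$. There is nothing to prove unless $\rho<0.2$. The $y$-ranges of $Z_\alpha$ and $Z_\beta$ then overlap in an interval of length $\ell\leq0.2$, so
\[
\tfrac12|Z_\alpha\cap Z_\beta|\leq\tfrac12\int_0^\ell8.8\sqrt{z(\ell-z)}\,dz=0.55\,\pi\ell^2<0.0692 .
\]
For $y\in[r+0.45,r+1]$, the depth $z=y-r-\rho$ lies in $[0.25,1]$, and hence
\[
v(y)=2\sqrt{z(2s-z)}\geq2\sqrt{z(1.3-z)}\geq2\sqrt{0.2625}>1.02 .
\]
These levels correspond to a set of angles of measure at least $2\arccos0.725>1.51$. The integral in \eqref{eqn: test} thus exceeds $1.54$, and $0.045\cdot1.54=0.0693$.
\end{proof}

\begin{theorem}\label{thm: transfer}
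Let $(\K,r,a)$ be a weighted family with $a(K)\leq3.5\,r(K)^2$ for all $K\in\K$. Assume that, for every $n\geq2$ and every planar packing $c_1+K_1,\dots,c_n+K_n$ with $K_i\in\K$,
\begin{equation}\label{eqn: hull condition}
\Big|\conv\bigcup_{i=1}^n\big(c_i+r(K_i)D\big)\Big|\geq\sum_{i=1}^na(K_i).
\end{equation}
Then, for every $d\geq3$, every packing $\C$ of $\R^d$ by $\K$-cylinders satisfies
\[
\overline\delta(\C)\leq\max_{K\in\K}\frac{|K|}{a(K)} .
\]
\end{theorem}
\begin{proof}
Consider the thinned stationary packing. Let $S=\gamma(\sum\lambda_i)<\infty$, where the sum runs over the single clusters, and let $G$ be the intensity of $\sum_\alpha1_{Z_\alpha}dx$.

We first bound $G$ from above. Since $k\leq1+\binom k2$ for every integer $k\geq0$,
\[
\sum_\alpha1_{Z_\alpha}\leq1+\sum_{\{\alpha,\beta\}}1_{Z_\alpha\cap Z_\beta},
\]
the last sum being over unordered pairs of distinct clusters. By Lemma \ref{lem: prisms}, $Z_\alpha\cap Z_\beta$ is a null set unless the clusters are skew and at least one is single. So the last sum equals, almost everywhere,
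\[
\sum_{\alpha\text{ single}}\ \sum_{\beta\text{ skew to }\alpha}\omega_\beta1_{Z_\alpha\cap Z_\beta}.
\]
By Lemmas \ref{lem: transport} and \ref{lem: single} and by \eqref{eqn: room}, its intensity is at most $0.045\,\gamma(\sum_\alpha\tau_\alpha)$. Another use of Lemma \ref{lem: transport} gives $\gamma(\sum_\alpha\tau_\alpha)=2\pi S$. Thus
\begin{equation}\label{eqn: upper}
G\leq1+0.09\,\pi S .
\end{equation}

For the lower bound, note that
\[
\pi(r+0.1)^2-3.5\,r^2\geq0.288>0.09\,\pi\qquad(0.65\leq r\leq1),
\]
because the left side is concave and equals $0.2883\ldots$ and $0.3013\ldots$ at the endpoints. So for a single cluster the cross-section of $Z_\alpha$ has area at least $a_i+0.09\,\pi$. For any other cluster it has area at least $\sum_{i\in\alpha}a_i$, by \eqref{eqn: hull condition}. Lemma \ref{lem: transport} gives
\[
G\geq\gamma\Big(\sum_ia_i\lambda_i\Big)+0.09\,\pi S .
\]
Comparing with \eqref{eqn: upper}, we get $\gamma(\sum_ia_i\lambda_i)\leq1$. Hence
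\[
\Big(1-\frac8N\Big)\overline\delta(\C)\leq\gamma\Big(\sum_i|K_i|\lambda_i\Big)\leq\max_{K\in\K}\frac{|K|}{a(K)},
\]
and it remains to let $N\to\infty$.
\end{proof}

\section{Some families of cylinders}\label{sect: families}
We now verify \eqref{eqn: hull condition} in two settings. Both rest on the same estimate for circular discs.

\subsection{Bounds on areas of convex hulls}
G.~Blind and R.~Blind \cite{BB} showed that two or more discs, with radii not too different, fill less than $\pi/\sqrt{12}$ of any convex set containing them. We need the whole range $[q_0,1]$ together with remainder terms, so we give a proof. It follows the classical method of counting the sides of power cells; see \cite{Blind,Boroczky}.

Let $c_i+r_iD$, $1\leq i\leq n$, be $n\geq2$ non-overlapping discs with $q_0\leq r_i\leq1$, and let $Q$ be their convex hull. The \emph{cell} $V_i$ is the set of $x\in Q$ at which $|x-c_j|^2-r_j^2$ is minimized by $j=i$. The cells are convex, they subdivide $Q$, and $V_i$ contains the $i$-th disc. A cell is \emph{outer} if it meets $\partial Q$, and \emph{inner} otherwise. Let $b$ be the number of outer cells.

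\begin{proposition}\label{prop: hull}
Let $m$ satisfy $t_6-t_7\leq m/r_i^2\leq t_5-t_6$ for all $i$. For an inner cell with $k_i$ sides, put
\[
e_i=|V_i|-\sqrt{12}\,r_i^2+m(k_i-6).
\]
Then $e_i\geq r_i^2(t_{k_i}-t_6)+m(k_i-6)\geq0$, and
\begin{equation}\label{eqn: hull}
|Q|\geq\sqrt{12}\sum_{i=1}^nr_i^2+\sum_{\text{\rm inner}}e_i+\frac b{100}.
\end{equation}
\end{proposition}
\begin{proof}
A $k$-gon containing a disc of radius $r$ has area at least $r^2t_k$, and the sequence $t_k$ is convex. This proves the first assertion.

Put $g=\sqrt3/\pi$ and $f(\theta)=\tan(\theta/2)-g\theta$. The boundary of $Q$ is $C^1$ and consists of segments and circular arcs. An arc of the $i$-th circle on $\partial Q$ meets no cell other than $V_i$. Let $\chi_i$ be the total angle of these arcs, so that $\sum_i\chi_i=2\pi$. The exterior angles $\theta$ at the corners of $V_i$ add up to $2\pi-\chi_i$. Moving each straight side of $V_i$ inward until it is tangent to the disc, we obtain
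\begin{equation}\label{eqn: cell}
|V_i|\geq r_i^2\Big[\frac{\chi_i}2+\sum_\theta\tan\frac\theta2\Big]
=r_i^2\Big[\sqrt{12}-\Big(g-\frac12\Big)\chi_i+\sum_\theta f(\theta)\Big].
\end{equation}
Call a corner \emph{internal} if it lies in the interior of $Q$. Every other corner lies at a \emph{junction}, by which we mean a point of $\partial Q$ belonging to at least two cells. There are finitely many junctions.

\emph{Internal corners.} At an interior vertex where $k\geq3$ cells meet, the exterior angles add up to $(k-2)\pi$, and so $\sum(1-3\theta/\pi)=6-2k\leq0$. Thus, if $X_i$ is the sum of $1-3\theta/\pi$ over the internal corners of $V_i$, then $\sum_iX_i\leq0$. For an inner cell, $X_i=k_i-6$, so
\[
|V_i|=\sqrt{12}\,r_i^2+e_i-mX_i .
\]
For an outer cell, Lemma \ref{lem: estimates}(i) shows that $r_i^2f(\theta)+m(1-3\theta/\pi)$ is nonnegative for $\theta\leq2\pi/7$ and is always at least $-0.00365$. At most six corners of a cell have $\theta>2\pi/7$. So the internal corners of an outer cell contribute at least $-mX_i-0.022$ to \eqref{eqn: cell}.

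\emph{Junctions.} At a junction $p$ where $k_p$ cells meet, the interior angles add up to $\pi$. Let $J_p$ be the sum of the terms $r_i^2f(\theta)$ at $p$, and let $\rho_p$ be the largest radius involved. Since $q_0^2>0.55$, Lemma \ref{lem: estimates}(ii) gives
\begin{equation}\label{eqn: junction}
J_p\geq0.19\,\rho_p^2+0.07\,(k_p-2).
\end{equation}
Put $B=\sum_p(k_p-1)$. Each arc of $\partial Q$ between consecutive junctions lies in one cell, and at most $k_p-2$ further cells reach $\partial Q$ at $p$. Hence $b\leq B$.

Let $r_*$ be the largest radius among the discs with $\chi_i>0$. Then
\[
\Big(g-\frac12\Big)\sum_ir_i^2\chi_i\leq(\sqrt{12}-\pi)r_*^2\leq0.3226\,r_*^2 .
\]
The cell of this disc contains an arc of $\partial Q$ but not all of $\partial Q$. So it contains two distinct junctions, and $\rho_p\geq r_*$ at both. At every other junction, $0.19\,\rho_p^2>0.07$. By \eqref{eqn: junction},
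\begin{equation}\label{eqn: boundary gain}
\sum_pJ_p-\Big(g-\frac12\Big)\sum_ir_i^2\chi_i\geq(0.38-0.3226)\,r_*^2+0.07(B-2)\geq0.0315+0.07(B-2).
\end{equation}

\emph{Conclusion.} Add up the areas of all cells and use $\sum_iX_i\leq0$. If $B\geq3$, we get
\[
|Q|-\sqrt{12}\sum_ir_i^2-\sum_{\text{inner}}e_i\geq0.0315+0.07(B-2)-0.022B\geq\frac B{100}\geq\frac b{100}.
\]
If $B=2$, two convex cells cover $\partial Q$ by two arcs with common endpoints, and hence they cover $Q$. There are then no internal corners, and \eqref{eqn: boundary gain} gives \eqref{eqn: hull} directly.
\end{proof}

\subsection{Circular cylinders of unequal radii}

\begin{theorem}\label{thm: unequal}
Let $d\geq3$. Every packing of $\R^d$ by cylinders \eqref{eqn: cylinder} whose bases are circular discs with radii in $[q_0,1]$ has upper density at most $\pi/\sqrt{12}$.
\end{theorem}
\begin{proof}
Take $\K=\{\rho D:q_0\leq\rho\leq1\}$, with $r(\rho D)=\rho$ and $a(\rho D)=\sqrt{12}\,\rho^2$. By \eqref{eqn: q0}, the value $m=t_6-t_7$ is admissible in Proposition \ref{prop: hull}, so \eqref{eqn: hull condition} holds. Since $\sqrt{12}<3.5$, Theorem \ref{thm: transfer} applies.
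\end{proof}

Equality holds for the hexagonal packing by parallel cylinders of one radius.

\begin{remark}
Some restriction on the radii is necessary. Connelly and Pierre \cite{CP} constructed planar packings of density greater than $\pi/\sqrt{12}$ with radii in $[q,1]$, for every $q<0.6585$. Theorem \ref{thm: transfer} allows all radii in $[0.65,1]$. So it covers the whole range in which the bound can hold, and any extension of the planar inequality $|Q|\geq\sqrt{12}\sum r_i^2$ to ratios below $q_0$ immediately extends Theorem \ref{thm: unequal}.
\end{remark}

\subsection{Nearly circular bases}
Let $\K_\varepsilon$ be the family of convex discs $K$ with $D\subseteq K\subseteq(1+\varepsilon)D$. The function $h$ is continuous on $\K_\varepsilon$, and $h\leq\sqrt{12}(1+\varepsilon)^2$ there. We use the remainder terms in \eqref{eqn: hull} to absorb the errors caused by cells that are far from regular hexagons. The other cells are replaced by hexagons containing the bases.

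\begin{lemma}\label{lem: near}
There is $\varepsilon>0$ such that, for every $n\geq2$ and every packing $c_1+K_1,\dots,c_n+K_n$ with $K_i\in\K_\varepsilon$, the convex hull $Q$ of the discs $c_i+D$ has area at least $\sum_ih(K_i)$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop: hull} to the unit discs $c_i+D$, with $m=0.12$. The cells are now Voronoi cells intersected with $Q$. For an inner cell with $k_i\neq6$, convexity of $t_k$ gives
\[
e_i\geq\min\{t_5-t_6-m,\ m-t_6+t_7\}>0.02 .
\]
Given $\sigma\in(0,0.01]$, call a cell \emph{good} if it is inner and $e_i<\sigma$, and \emph{bad} otherwise. A good cell is a hexagon, and $e_i=|V_i|-\sqrt{12}$ for it. Subtracting the good cells from both sides of \eqref{eqn: hull} leaves
\begin{equation}\label{eqn: bad}
\sum_{j\text{ bad}}|V_j|\geq(\sqrt{12}+\sigma)\,\#\{\text{bad cells}\}.
\end{equation}

Among hexagons containing $D$, only the circumscribed regular ones have area $\sqrt{12}$. By compactness we can therefore fix $\sigma$, independently of $\varepsilon$, so that every good cell $V_i$ lies in $c_i+1.16D$ and its six Voronoi neighbours lie within $0.01$ of the vertices of a regular hexagon with centre $c_i$ and circumradius $2$. This has two consequences.
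\begin{enumerate}
\item[(a)] The convex hull of the six neighbours contains $c_i+1.2D$, and hence so does $Q$.
\item[(b)] Every centre $c_j\neq c_i$ with $|c_j-c_i|<2.4$ is one of the six neighbours. Indeed, a point whose distance from $c_i$ lies in $[2,2.4]$ is within $1.3$ of one of them.
\end{enumerate}

For each pair $\{i,j\}$ choose a line $\ell_{ij}$ separating $c_i+K_i$ from $c_j+K_j$. If $|c_i-c_j|\geq2+2\varepsilon$, take the perpendicular bisector of the centres. Otherwise take any separating line. It separates two unit discs whose centres are less than $2+2\varepsilon$ apart. So it passes within $\varepsilon$ of the midpoint of the centres, and it makes an angle at most $\arccos\frac1{1+\varepsilon}\leq\sqrt{2\varepsilon}$ with the bisector.

For a good cell $V_i$, let $H_i$ be the intersection of the half-planes containing $c_i$ and bounded by the six lines $\ell_{ij}$ that belong to its neighbours. For small $\varepsilon$, $H_i$ lies in the interior of $c_i+1.2D$, and $|H_i\setminus V_i|\leq A\sqrt\varepsilon$ with an absolute constant $A$. Since $H_i$ contains $c_i+K_i$, we have $|H_i|\geq h(K_i)$. By (a), $H_i\subseteq Q$. The hexagons do not overlap: if $H_i$ meets $H_j$, then $|c_i-c_j|<2.4$, so by (b) both are bounded by $\ell_{ij}$.

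If a bad cell $V_j$ meets $H_i$, a common point is at least as close to $c_j$ as to $c_i$, so $|c_i-c_j|<2.4$. Comparing areas shows that this happens for at most $12$ indices $i$. Each of them removes at most $A\sqrt\varepsilon$ from $V_j$. With \eqref{eqn: bad},
\[
|Q|\geq\sum_{i\text{ good}}h(K_i)+\big(\sqrt{12}+\sigma-12A\sqrt\varepsilon\big)\,\#\{\text{bad cells}\}.
\]
For small $\varepsilon$ the bracket is at least $\sqrt{12}(1+\varepsilon)^2$, which is at least $h(K_j)$ for every $j$.
\end{proof}

\begin{theorem}\label{thm: hexagon}
There is $\varepsilon>0$ with the following property. For every $d\geq3$, and every packing $\C$ of $\R^d$ by cylinders whose bases $K_i$ are congruent to members of $\K_\varepsilon$,
\[
\overline\delta(\C)\leq\sup_i\frac{|K_i|}{h(K_i)} .
\]
\end{theorem}
\begin{proof}
Take $\varepsilon\leq0.005$ as in Lemma \ref{lem: near}, so that $h\leq3.5$ on $\K_\varepsilon$. Choose a representative in $\K_\varepsilon$ of each base, and let $\K$ be the closure of the union of their $O(2)$-orbits. Apply Theorem \ref{thm: transfer} with $r=1$ and $a=h$. By continuity, the maximum of $|K|/h(K)$ over $\K$ is the stated supremum.
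\end{proof}

\begin{corollary}\label{cor: symmetric}
Let $K\in\K_\varepsilon$ be centrally symmetric. For every $d\geq3$, the largest upper density of a packing of $\R^d$ by congruent copies of $K\times\R^{d-2}$ equals the packing density $|K|/h(K)$ of $K$ in the plane. It is attained by parallel cylinders.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm: hexagon}. A centrally symmetric convex disc has a lattice packing of density $|K|/h(K)$ \cite{FT}, and its product with $\R^{d-2}$ attains the bound.
\end{proof}

\begin{remark}
For bases far from a circle the argument stops at two places. The hull inequality \eqref{eqn: hull condition} with $a=h$ is false for the inscribed discs. Also, the constants in Lemma \ref{lem: single} depend on every skew cylinder being about as wide as the one it passes. The problem for general bases remains open.
\end{remark}

\appendix
\section{Two estimates used in Proposition \ref{prop: hull}}\label{App}
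Recall that $g=\sqrt3/\pi=0.55132\ldots$ and $f(\theta)=\tan(\theta/2)-g\theta$, and note that $t_6-t_7=0.09307\ldots$ and $t_5-t_6=0.16861\ldots$. The function $f$ is convex on $[0,\pi)$ and vanishes at $0$ and $\pi/3$.

\begin{lemma}\label{lem: estimates}
\begin{enumerate}
\item[(i)] Let $t_6-t_7\leq\mu\leq t_5-t_6$ and $\varphi(\theta)=f(\theta)+\mu(1-3\theta/\pi)$. Then $\varphi\geq0$ on $(0,2\pi/7]$, and $\varphi\geq-0.00365$ on $(0,\pi)$.
\item[(ii)] Let $k\geq2$, let $\theta_1,\dots,\theta_k\in(0,\pi)$ satisfy $\sum_j(\pi-\theta_j)=\pi$, and let $w_1,\dots,w_k\in[0.55,1]$. Then
\[
\sum_jw_jf(\theta_j)\geq0.19\max_jw_j+0.07(k-2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\varphi$ is convex, $\varphi(\pi/3)=0$, and $\varphi(2\pi/7)=(t_7-t_6+\mu)/7\geq0$. This gives the first claim. Next,
\[
\varphi'(\pi/3)=\tfrac23-g-3\mu/\pi\in[-0.046,\,0.027],
\]
while $\varphi''(\theta)=\frac12\tan(\theta/2)\sec^2(\theta/2)\geq0.29$ on $[2\pi/7,\pi)$. On that interval, Taylor's formula gives $\varphi\geq-0.046^2/0.58>-0.00365$.

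(ii) For $k=2$ it suffices to show that $f(\theta)+\kappa f(\pi-\theta)\geq0.19$ for $\kappa\in[0.55,1]$. The left side is affine in $\kappa$, so we check the endpoints. For $\kappa=1$ it is at least $2f(\pi/2)=2-\sqrt3>0.26$. For $\kappa=0.55$, put $u=\tan(\theta/2)$. Concavity of the arctangent gives $\theta\leq\pi/2-1+u$, and therefore
\begin{align*}
f(\theta)+0.55f(\pi-\theta)&=u+\frac{0.55}u-0.55\sqrt3-0.45\,g\theta\\
&\geq2\sqrt{0.55(1-0.45g)}-0.55\sqrt3-0.45\,g\Big(\frac\pi2-1\Big)=0.1919\ldots .
\end{align*}

For $k\geq3$, at least $k-2$ of the angles are at least $2\pi/3$, and for these $f(\theta_j)\geq1/\sqrt3$. At most one angle is less than $\pi/3$. Only this angle can give a negative term, and for it $f(\theta_j)\geq-(g-\frac12)\frac\pi3>-0.054$. The sum is thus at least
\[
0.317(k-2)-0.054\geq0.19+0.07(k-2).\qedhere
\]
\end{proof}

\end{document}
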